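\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dimAR}{\operatorname{dim}_{AR}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A convexity proof of Kigami's conjecture]{A convexity proof of Kigami's conjecture on the embedding $\W^p(K)\subset C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$ and let $(K,d)$ be a $p$-conductively homogeneous compact connected metric space in Kigami's framework. Cao, Chen and Kumagai proved that the Sobolev space $\W^p(K)$ consists of continuous functions exactly when $p$ exceeds the Ahlfors regular conformal dimension of $(K,d)$. We give a short proof of this theorem, in which their multi-scale construction is replaced by the uniform convexity of $L^p$.
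\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

For $1<p<\infty$, the Sobolev space $W^{1,p}(\R^d)$ consists of continuous functions precisely when $p>d$. On fractals, Sobolev spaces are built from discrete energies instead of derivatives, and one asks which number takes over the role of $d$.

After Barlow and Bass \cite{BB} had constructed Brownian motion on the Sierpi\'nski carpet, Kusuoka and Zhou \cite{KZ} obtained Dirichlet forms on such sets from rescaled energies on approximating graphs. Shimizu \cite{Sh} and Kigami \cite{Ki} extended this method to $p$-energies. In particular, Kigami attached a Sobolev space $\W^p(K)$ to compact metric spaces $(K,d)$ that satisfy a condition called $p$-conductive homogeneity. He showed that its elements are continuous if $p$ exceeds the Ahlfors regular conformal dimension
\[
\dimAR(K,d):=\inf\left\{\alpha:\ \begin{array}{l}K\text{ carries an $\alpha$-Ahlfors regular measure for}\\ \text{some metric that is quasisymmetric to }d\end{array}\right\},
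\]
and he conjectured the converse \cite[page 9]{Ki}. The conjecture was proved by Cao, Chen and Kumagai \cite{CCK}. A related result for Haj\l asz--Sobolev spaces is due to G\'orka and S\l abuszewski \cite{GS}.

The proof in \cite{CCK} assembles a function with a logarithmic pole. A combinatorial lemma provides a nested sequence of neighborhoods of a point. Cutoff functions are enlarged so that each is constant wherever the next one varies. They are added with weights $1/j$, the energy of the sum is split edge by edge, and its $L^p$-norm is estimated from the exponential decay of the measure.

The purpose of this note is to show that these steps can all be omitted. If $p\le\dimAR(K,d)$, the cutoff functions of cells shrinking to a point are bounded in $\W^p(K)$ and tend to $0$ in $L^p$. By uniform convexity, suitable convex combinations of them tend to $0$ in $\W^p(K)$. Each of these combinations equals $1$ on a cell, and this produces an unbounded function. It does not matter how the gradients of different cutoff functions overlap. The price is that, unlike \cite{CCK}, we obtain no rate of growth at the pole.

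The ingredients have known antecedents. Passing to convex combinations, as in Mazur's lemma, is a classical device in Sobolev theory; see \cite{HKST}. Uniformly convex equivalent norms have been obtained by $\Gamma$-convergence in order to prove the reflexivity of Sobolev spaces; see \cite{ACD} for metric measure spaces and \cite{Sh,Ki,MS,KS} for fractals. We observe that a plain $\limsup$ already gives such a norm. The passage from discrete to continuous cutoff functions by a weak limit is the one used in \cite{CCK}; see also \cite[Proposition 4.3]{Mu}.

From \cite{Ki} we take the framework and the two facts in Remark \ref{R:Kigami}, which define the scaling factor of $\W^p(K)$ and relate it to $\dimAR(K,d)$. These are also inputs of \cite{CCK}. The two further results that \cite{CCK} quotes from \cite{Ki}, weak monotonicity and continuity for $p>\dimAR(K,d)$, are proved below for completeness.

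\begin{theorem}[{\cite[Theorem 1.1]{CCK}}]\label{T:main}
Let $1<p<\infty$. Suppose that the compact connected metric space $(K,d)$ satisfies \cite[Assumption 2.15]{Ki} and is $p$-conductively homogeneous. Then $\W^p(K)\subset C(K)$ if and only if $p>\dimAR(K,d)$.
\end{theorem}

Here the inclusion means that every element of $\W^p(K)$ agrees almost everywhere with a continuous function.

\section{Settings}\label{sec2}

We describe the part of the framework of \cite[Chapter 2]{Ki} that we need. Throughout, $p\in(1,\infty)$ is fixed.

Let $T$ be a locally finite rooted tree with root $\emptyset$, in which every vertex has a child. We write $|w|$ for the generation of $w$ and put $T_n=\{w\in T:|w|=n\}$. For $A\subset T_n$, the set of descendants of $A$ in $T_{n+m}$ is denoted by $S^m(A)$, and $S(w)=S^1(w)$ is the set of children of $w$. Let $\Sigma$ be the set of rays, that is, of sequences $\omega=(\omega(j))_{j\ge0}$ with $\omega(0)=\emptyset$ and $\omega(j+1)\in S(\omega(j))$.

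\begin{definition}
A \emph{partition} of a compact connected metric space $(K,d)$ is a family $\{K_w\}_{w\in T}$ of non-empty compact connected sets, called \emph{cells}, such that $K_\emptyset=K$, $K_w=\bigcup_{v\in S(w)}K_v$ for all $w\in T$, and $\bigcap_jK_{\omega(j)}$ is a single point for all $\omega\in\Sigma$.
\end{definition}

By compactness and K\"onig's lemma, $\max_{w\in T_n}\operatorname{diam}K_w\to0$. For $u,v\in T_n$ we write $u\sim v$ if $K_u\cap K_v\ne\emptyset$. This makes $T_n$ a graph, and $\Gamma_M(w)$ denotes its closed ball of radius $M$ around $w$.

\begin{assumption}\label{A}
$\{K_w\}_{w\in T}$ is a partition of $(K,d)$, $\mu$ is a Borel probability measure on $K$, and the following hold.
\begin{enumerate}[\rm(i)]
\item $L:=\sup_{w\in T}\#\Gamma_1(w)<\infty$.
\item $0<\mu(K_w)=\sum_{v\in S(w)}\mu(K_v)$ for all $w\in T$, and $\max_{w\in T_n}\mu(K_w)\to0$ as $n\to\infty$.
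\end{enumerate}
\end{assumption}

We write $L^p=L^p(K,\mu)$. For $f\in L^1$, $g:T_n\to\R$ and $A\subset T_n$, set
\[
P_nf(w)=\frac1{\mu(K_w)}\int_{K_w}f\,d\mu\quad(w\in T_n),\qquad
\widehat g=\sum_{w\in T_n}g(w)\one_{K_w},
\]
\[
\E^n_{p,A}(g)=\frac12\sum_{u,v\in A,\ u\sim v}|g(u)-g(v)|^p,\qquad \E^n_p=\E^n_{p,T_n}.
\]
By (ii), distinct cells of one generation overlap in null sets, so $P_n\widehat g=g$.

We fix an integer $M_*\ge1$ and a covering system $\mathscr I$ in the sense of \cite[Definitions 2.26 and 2.29]{Ki}. The latter is a family of subsets of the sets $T_n$, of which we use only the following property.
\begin{enumerate}[(C)]
\item There are $N_T,N_E\ge1$ such that each $T_n$, $n\ge1$, is covered by sets $G_1,\dots,G_k\in\mathscr I$, with no vertex in more than $N_T$ of them, and any two distinct $u\sim v$ in $T_n$ are joined by a path of at most $N_E$ edges, each of which has both ends in some $G_i$.
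\end{enumerate}

\begin{definition}
Let $m\ge0$.
\begin{enumerate}[\rm(i)]
\item The \emph{conductance constant} $\E_{p,m}$ is the supremum, over $w\ne\emptyset$, of
\[
\min\big\{\E_p^{|w|+m}(g):\ g=1\text{ on }S^m(w),\ g=0\text{ off }S^m(\Gamma_{M_*}(w))\big\}.
\]
Truncation does not increase the energy, so the minimum is attained by a function $g:T_{|w|+m}\to[0,1]$.
\item The \emph{neighbor disparity constant} $\sigma_{p,m}$ is the least constant such that
\[
\E^n_{p,A}(P_nf)\le\sigma_{p,m}\,\E^{n+m}_{p,S^m(A)}(P_{n+m}f)
\]
for all $n\ge1$, all $A\in\mathscr I$ with $A\subset T_n$, and all $f\in L^1$.
\end{enumerate}
\end{definition}

Suppose that there are $c,\sigma>0$ with
\begin{equation}\label{e:bounds}
\E_{p,m}\le c\,\sigma^{-m}\quad\text{and}\quad\sigma_{p,m}\le c\,\sigma^m\qquad\text{for all }m\ge0.
\end{equation}
We then put
\begin{equation}\label{e:W}
\W^p(K)=\Big\{f\in L^p:\ \sup_{n\ge1}\sigma^n\E^n_p(P_nf)<\infty\Big\}.
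\end{equation}

\begin{theorem}\label{T:sigma}
Suppose that Assumption \ref{A} and \eqref{e:bounds} hold.
\begin{enumerate}[\rm(i)]
\item If $\sigma\le1$, then for every $\omega\in\Sigma$ there is $f\in\W^p(K)$ with
\[
\lim_{j\to\infty}\ \essinf_{K_{\omega(j)}}f=\infty .
\]
In particular, $\W^p(K)$ is contained neither in $L^\infty$ nor in $C(K)$.
\item If $\sigma>1$ and $N_*:=\sup_{w\in T}\#S(w)<\infty$, then $\W^p(K)\subset C(K)$.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem 2.7]{CCK}. It needs neither the condition on neighborhoods in consecutive generations, \cite[Assumption 2.5(ii)]{CCK}, nor a rate of decay for $\mu(K_w)$. Part (ii) is due to Kigami \cite[Lemma 3.34]{Ki}.

\begin{definition}[{\cite[Definition 3.4]{Ki}}]
The space $K$ is \emph{$p$-conductively homogeneous} if $\sup_{m\ge0}\sigma_{p,m}\E_{p,m}<\infty$.
\end{definition}

\begin{remark}\label{R:Kigami}
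Suppose that \cite[Assumption 2.15]{Ki} holds, and let $M_*$ be the integer given there. By \cite[Proposition 2.16]{Ki}, the standing assumptions of that memoir are then satisfied. They give Assumption \ref{A}, as well as a bound $\mu(K_v)\ge\gamma\mu(K_w)$ for $v\in S(w)$ with $\gamma>0$, whence $N_*\le1/\gamma$. If $K$ is also $p$-conductively homogeneous, Kigami proved the following.
\begin{enumerate}[(a)]
\item There is $\sigma>0$ such that $\sigma^m\E_{p,m}$ and $\sigma^{-m}\sigma_{p,m}$ are bounded above and below by positive constants independent of $m$ \cite[Theorem 1.3]{Ki}. His space $\W^p(K)$ is \eqref{e:W} with this $\sigma$.
\item $\sigma>1$ if and only if $p>\dimAR(K,d)$ \cite[Proposition 3.3]{Ki}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Remark \ref{R:Kigami}, Assumption \ref{A} and \eqref{e:bounds} hold and $N_*<\infty$. Theorem \ref{T:sigma} shows that $\W^p(K)\subset C(K)$ if and only if $\sigma>1$. By (b), this is equivalent to $p>\dimAR(K,d)$.
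\end{proof}

\begin{remark}
Conductive homogeneity for every $p\in(1,\infty)$ was established for the planar Sierpi\'nski carpet by Murugan and Shimizu \cite{MS}, and recently for all generalized Sierpi\'nski carpets by Murugan \cite[Remark 3.7]{Mu}.
\end{remark}

\section{Proof of Theorem \ref{T:sigma}}\label{sec3}

The idea is easily seen in $\R^d$ with $1<p\le d$. Let $\varphi$ be a smooth bump function equal to $1$ near the origin. The functions $\varphi(2^j\,\cdot)$ are bounded in $W^{1,p}(\R^d)$ and tend to $0$ in $L^p(\R^d)$. Hence they tend to $0$ weakly in $W^{1,p}(\R^d)$, and some convex combinations of them tend to $0$ in norm, although each equals $1$ near the origin. To argue likewise on $K$, we need a good norm and the bump functions.

Assumption \ref{A} and \eqref{e:bounds} are in force from now on. For $f\in L^p$ and $n\ge1$, define
\[
\|f\|_{(n)}=\Big(\|f\|_{L^p}^p+\sigma^n\E^n_p(P_nf)\Big)^{1/p},
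\qquad
\|f\|_{\W}=\limsup_{n\to\infty}\|f\|_{(n)} .
\]
Each $\|\cdot\|_{(n)}$ is a continuous norm on $L^p$, so it is weakly lower semicontinuous. We first recall the weak monotonicity of these norms \cite[Lemma 2.27]{Ki}, which for $p=2$ goes back to \cite{KZ}.

\begin{lemma}\label{L:wm}
There is $C_0\ge1$ such that $\|f\|_{(m)}\le C_0\|f\|_{(n)}$ for all $f\in L^p$ and $1\le m\le n$.
\end{lemma}

\begin{proof}
Let $h=P_mf$ and cover $T_m$ by $G_1,\dots,G_k$ as in (C). For distinct $u\sim v$ in $T_m$, some edge $(a,b)$ of the path joining them satisfies $|h(u)-h(v)|\le N_E|h(a)-h(b)|$. Since $u,v\in\Gamma_{N_E}(a)$, each $(a,b)$ arises from at most $L^{2N_E}$ pairs $(u,v)$. With $C=N_E^pL^{2N_E}$, the second bound in \eqref{e:bounds} therefore gives
\begin{align*}
\E^m_p(h)\le C\sum_i\E^m_{p,G_i}(h)
&\le Cc\,\sigma^{n-m}\sum_i\E^n_{p,S^{n-m}(G_i)}(P_nf)\\
&\le Cc\,N_T\,\sigma^{n-m}\E^n_p(P_nf).\qedhere
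\end{align*}
\end{proof}

Consequently
\begin{equation}\label{e:equiv}
\|f\|_{L^p}\le\|f\|_{\W}\le\sup_{n\ge1}\|f\|_{(n)}\le C_0\liminf_{n\to\infty}\|f\|_{(n)},
\end{equation}
so $\W^p(K)=\{f\in L^p:\|f\|_{\W}<\infty\}$, and $\|\cdot\|_{\W}$ is a norm on this space.

\begin{lemma}\label{L:uc}
$(\W^p(K),\|\cdot\|_{\W})$ is a uniformly convex Banach space.
\end{lemma}

\begin{proof}
A Cauchy sequence $(f_k)$ has a limit $f$ in $L^p$, and \eqref{e:equiv} gives
\[
\|f-f_k\|_{\W}\le\sup_n\lim_{l\to\infty}\|f_l-f_k\|_{(n)}\le C_0\sup_{l\ge k}\|f_l-f_k\|_{\W}\longrightarrow0 .
\]
So the space is complete.

The number $\|f\|_{(n)}$ is the norm of $\big(f,(P_nf(u)-P_nf(v))_{u\sim v}\big)$ in the $L^p$-space over the disjoint union of $K$ and a finite set. By Clarkson's theorem \cite{Cl}, all $L^p$-spaces are uniformly convex with a modulus depending only on $p$. Thus for each $\varepsilon>0$ there is $\delta>0$, independent of $n$, such that
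\[
\|f\|_{(n)}\le1,\quad\|g\|_{(n)}\le1,\quad\|f-g\|_{(n)}\ge\varepsilon
\quad\Longrightarrow\quad\big\|\tfrac{f+g}2\big\|_{(n)}\le1-\delta .
\]
If $\|f\|_{\W}<1$, $\|g\|_{\W}<1$ and $\|f-g\|_{\W}>C_0\varepsilon$, then by \eqref{e:equiv} the three conditions on the left hold for all large $n$. Hence $\|\frac{f+g}2\|_{\W}\le1-\delta$.
\end{proof}

\begin{lemma}\label{L:cut}
Let $\sigma\le1$. For each $w\ne\emptyset$ there is $\varphi_w\in\W^p(K)$ with $\|\varphi_w\|_{\W}\le C_1:=C_0(1+c)^{1/p}$ and
\begin{equation}\label{e:cut}
\one_{K_w}\le\varphi_w\le\one_{U_w}\quad\text{a.e.,}\qquad\text{where }U_w=\bigcup_{v\in\Gamma_{M_*}(w)}K_v .
\end{equation}
\end{lemma}

\begin{proof}
For $n\ge|w|$, let $g_n:T_n\to[0,1]$ be the minimizer for $w$ in the definition of $\E_{p,n-|w|}$. Then $\widehat g_n$ satisfies \eqref{e:cut}, and $\|\widehat g_n\|_{(n)}^p\le1+c\,\sigma^{|w|}\le1+c$ by \eqref{e:bounds}. Lemma \ref{L:wm} gives $\|\widehat g_n\|_{(m)}\le C_1$ for all $m\le n$. A weak subsequential limit $\varphi_w$ of $(\widehat g_n)$ in $L^p$ then satisfies \eqref{e:cut}, and $\|\varphi_w\|_{(m)}\le C_1$ for every $m$.
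\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sigma}(i)]
Let $\mathcal C_k$ be the set of finite convex combinations of the functions $\varphi_{\omega(j)}$, $j\ge k$. The numbers $a_k=\inf_{\psi\in\mathcal C_k}\|\psi\|_{\W}$ increase to a limit $a\le C_1$. Choose $\psi_k\in\mathcal C_k$ with $\|\psi_k\|_{\W}\le a+1/k$. For $l\ge k$, the functions $\psi_k$, $\psi_l$ and $\frac12(\psi_k+\psi_l)$ belong to $\mathcal C_k$, so all three norms lie in $[a_k,a+1/k]$. By Lemma \ref{L:uc}, $(\psi_k)$ is therefore a Cauchy sequence and converges in $\W^p(K)$. Its limit is $0$, because \eqref{e:cut} and Assumption \ref{A} give
\[
\|\psi_k\|_{L^p}^p\le\sup_{j\ge k}\mu(U_{\omega(j)})\le L^{M_*}\max_{w\in T_k}\mu(K_w)\longrightarrow0 .
\]
Take a subsequence with $\|\psi_{k_i}\|_{\W}\le2^{-i}$, and let $f=\sum_i\psi_{k_i}\in\W^p(K)$. Each term is non-negative and equals $1$ a.e.\ on $K_{\omega(j)}$ for all large $j$. Hence $\essinf_{K_{\omega(j)}}f\to\infty$. Since cells have positive measure, $f\notin L^\infty$, and so $f$ has no continuous version on the compact space $K$.
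\end{proof}

It remains to prove the converse, by the usual telescoping of averages.

\begin{proof}[Proof of Theorem \ref{T:sigma}(ii)]
Let $f\in\W^p(K)$ and $\theta=\sigma^{-1/p}<1$. By \eqref{e:W} there is $B<\infty$ with
\begin{equation}\label{e:edge}
|P_nf(u)-P_nf(v)|\le B\theta^n\qquad\text{for }n\ge1\text{ and }u\sim v\text{ in }T_n .
\end{equation}
Let $w\in T_n$. As $K_w$ is connected, $S(w)$ is a connected subgraph of $T_{n+1}$. It has at most $N_*$ vertices, and $P_nf(w)$ is a weighted average of $P_{n+1}f$ over it. Hence
\begin{equation}\label{e:child}
|P_{n+1}f(v)-P_nf(w)|\le N_*B\theta^{n+1}\qquad\text{for }v\in S(w).
\end{equation}
For each $x\in K$ choose $\omega_x\in\Sigma$ with $x\in\bigcap_nK_{\omega_x(n)}$, and put $F_n(x)=P_nf(\omega_x(n))$. By \eqref{e:child}, $F_n$ converges uniformly to a function $F$. Fix $x$ and $n$. Every $y$ close enough to $x$ avoids the cells of generation $n$ that do not contain $x$. For such $y$ we have $\omega_y(n)\sim\omega_x(n)$, so $|F_n(x)-F_n(y)|\le B\theta^n$ by \eqref{e:edge}. It follows that $F$ is continuous.

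Finally, $F_n=\widehat{P_nf}$ a.e. The operators $h\mapsto\widehat{P_nh}$ are contractions of $L^1$. They converge strongly to the identity on the dense subspace $C(K)$, because the diameters of the cells tend to $0$, and hence on all of $L^1$. Therefore $F=f$ a.e.
\end{proof}

\end{document}
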